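\documentclass[10pt,final,technote]{IEEEtran}
\usepackage{amsmath}

\newcommand{\SQS}{\ensuremath{\mathrm{SQS}}}
\newcommand{\STS}{\ensuremath{\mathrm{STS}}}
\newcommand{\Aut}{\ensuremath{\mathrm{Aut}}}
\newcommand{\supp}{\ensuremath{\mathrm{supp}}}
\newcommand{\F}{\ensuremath{\mathbf{F}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Reconstructing Extended Perfect Binary Codes from One
Eigenspace of Their Minimum Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Mogilnykh, {\"O}sterg{\aa}rd, Pottonen, and Solov'eva proved that
  the minimum distance graph of an extended perfect binary
  one-error-correcting code determines the code up to equivalence.
  A short proof of their theorem, for all lengths, is given here. For
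  length $n \ge 16$, the coordinates of the code, written with entries
  $\pm 1$, are shown to be, up to sign, the only $\pm 1$-valued
  eigenvectors of the graph with eigenvalue $(n-1)(n-2)(n-8)/24$. No
  analysis of cliques and no induction is needed. The corresponding
  theorems on perfect codes and on automorphism groups follow.
\end{abstract}

\section{Introduction}

All codes in this note are binary, that is, subsets of $\F_2^n$. We
write $\supp(\x)$ for the set of coordinates in which a word $\x$
equals $1$. The size of this set is the \emph{weight} of $\x$, and the
weight of $\x+\y$ is the \emph{Hamming distance} $d_H(\x,\y)$. Maps
$\x \mapsto \z+\pi(\x)$, where $\z$ is a word and $\pi$ permutes the
coordinates, carry a code to \emph{equivalent} codes. The pairs
$(\pi,\z)$ that carry $C$ to itself make up the group $\Aut(C)$.

A code is \emph{$1$-perfect} if every word is within Hamming distance
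$1$ of exactly one codeword. Appending a parity coordinate gives an
\emph{extended $1$-perfect code}. Leaving aside codes with a single
word, such a code has length $n=2^m\ge 4$, minimum distance $4$, and
$2^{n-1}/n$ codewords, all of even weight. Directly from the
definition,
\begin{itemize}
\item[(P)] every word of odd weight is at Hamming distance $1$ from
  exactly one codeword.
\end{itemize}

In the \emph{minimum distance graph} of a code, two codewords are
\emph{neighbors} when their Hamming distance is the least that occurs
between distinct codewords. Codes with isomorphic minimum distance
graphs are \emph{weakly isometric}. Let $\x$ be a codeword of an
extended $1$-perfect code, and call the sets $\supp(\x+\y)$, with $\y$
a neighbor of $\x$, the \emph{blocks at $\x$}. Changing three
coordinates of $\x$ and applying (P) shows that every triple of
coordinates lies in exactly one block, so the blocks form a Steiner
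quadruple system $\SQS(n)$. Likewise, in a $1$-perfect code the blocks
at a codeword are triples that cover every pair exactly once, and form
a Steiner triple system $\STS(n)$.

Avgustinovich~\cite{A01}, answering a question of Phelps and
LeVan~\cite{PL99}, showed that weakly isometric $1$-perfect codes are
equivalent. Mogilnykh, {\"O}sterg{\aa}rd, Pottonen, and
Solov'eva~\cite{MOPS09} then reconstructed every extended $1$-perfect
code from its minimum distance graph. They recognize the pairs at
Hamming distance $6$, determine the largest intersecting families of
blocks in an $\SQS(n)$ by a case analysis, recover the codewords of
weights $4$ and $6$, and continue by induction on the weight. Their
second proof rests on a metric rigidity theorem~\cite{AS03} and
requires $n\ge 256$. Preparata codes have since been treated along the
same two lines~\cite{FP09,M09}.

The theorems below are those of~\cite{MOPS09}; the contribution is a
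proof that finds each coordinate on the whole code at once, as an
eigenvector. The tools are familiar. Applying the adjacency operator
of the hypercube to functions supported on a code is a form of
Delsarte's method~\cite{D73}; compare~\cite{FT05,NS09}. Representing a
graph in its second eigenspace is studied in~\cite{G98}, and
classifying the two-valued vectors of an eigenspace is a standard
route to Erd\H{o}s--Ko--Rado theorems~\cite{GM16,FI19}. The step that
appears to be new is the determination of the eigenspace in
Lemma~\ref{lem:space}.

Section~\ref{sec:cube} fixes notation, and Section~\ref{sec:extended}
contains the proof of the main theorem. Perfect codes are treated in
Section~\ref{sec:perfect} and automorphism groups in
Section~\ref{sec:autom}. Some remarks are collected in
Section~\ref{sec:concl}.

\section{Codes and the Hypercube}\label{sec:cube}

We use real functions on $\F_2^n$ with the inner product
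$\langle f,g\rangle=\sum_{\x}f(\x)g(\x)$. Let $H$ be the adjacency
matrix of the \emph{hypercube}, in which words at Hamming distance $1$
are joined. For $S\subseteq N=\{1,\ldots,n\}$, put
$\chi_S(\x)=\prod_{i\in S}(-1)^{x_i}$. These $2^n$ characters form an
orthogonal basis. Changing coordinate $i$ negates $\chi_S$ exactly
when $i\in S$, so
\begin{equation}\label{eq:cube}
  H\chi_S=(n-2|S|)\chi_S .
\end{equation}

Let $C$ be an extended $1$-perfect code of length $n$, and let $A$ be
the adjacency matrix of its minimum distance graph. A function on $C$
is extended by zero to $\F_2^n$ whenever $H$ is applied to it or it is
paired with a character. Denote the restriction of $\chi_S$ to $C$ by
$c_S$. Thus $c_\emptyset$ is the indicator function of $C$, and the
functions $c_i=c_{\{i\}}$ are the coordinates of the code written with
entries $\pm1$. Since the codewords have even weight,
$c_S=c_{N\setminus S}$. Finally, put
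\[
  \theta=\frac{(n-1)(n-2)(n-8)}{24}.
\]

\section{Reconstructing Extended 1-Perfect Codes}\label{sec:extended}

Two lemmas are needed. The first obtains the linear span of the
coordinates from the graph, and the second locates the coordinates in
their span.

\begin{Lem}\label{lem:space}
  The eigenspace of $A$ for the eigenvalue $\theta$ is spanned by
  $c_1,\ldots,c_n$.
\end{Lem}

\begin{IEEEproof}
  An $\SQS(n)$ has $k=n(n-1)(n-2)/24$ blocks, and $r=(n-1)(n-2)/6$ of
  them contain a given point. So every codeword has $k$ neighbors, of
  which $r$ differ from it in coordinate $i$. Hence
  $Ac_\emptyset=kc_\emptyset$ and $Ac_i=(k-2r)c_i=\theta c_i$.

  Suppose that the eigenspace is larger than the span of the $c_i$.
  Then it contains a unit vector $g$ orthogonal to every $c_i$. As $A$
  is symmetric and $\theta\ne k$, this vector is also orthogonal to
  $c_\emptyset$. From $c_S=c_{N\setminus S}$ we get
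  $\langle g,\chi_S\rangle=0$ for $|S|\in\{0,1,n-1,n\}$.
  By~(\ref{eq:cube}), $g$ is therefore a combination of eigenvectors
  of $H$ whose eigenvalues have absolute value at most $n-4$, and so
  \begin{equation}\label{eq:bound}
    \langle g,H^4g\rangle\le (n-4)^2\,\langle g,H^2g\rangle .
  \end{equation}

  Both sides are evaluated by counting walks in the hypercube. There
  are $n$ closed walks of length $2$ from a given word, and no walk of
  length $2$ joins distinct codewords. There are $n+3n(n-1)=3n^2-2n$
  closed walks of length $4$ from a given word. Two distinct codewords
  are joined by $4!=24$ walks of length $4$ if they are neighbors, and
  by none otherwise. Since $g$ vanishes outside $C$, it follows that
  $\langle g,H^2g\rangle=n$ and
  \[
    \langle g,H^4g\rangle=3n^2-2n+24\theta=n(n-4)^2+8(n-2).
  \]
  This contradicts~(\ref{eq:bound}).
\end{IEEEproof}

The next lemma is the well-known squaring argument for Boolean
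functions of degree one, carried out on $C$. The orthogonality that it
uses is the classical fact that $C$ is an orthogonal array of strength
$n/2-1$~\cite{D73}, whose short proof we include.

\begin{Lem}\label{lem:signs}
  For $n\ge16$, the functions $c_1,\ldots,c_n$ are linearly
  independent, and the only functions $C\to\{1,-1\}$ in their span are
  $\pm c_1,\ldots,\pm c_n$.
\end{Lem}

\begin{IEEEproof}
  Property (P) says that $Hc_\emptyset$ is the indicator function
  $(\chi_\emptyset-\chi_N)/2$ of the words of odd weight. For
  $0<|S|<n$ this gives
  \[
    (n-2|S|)\langle c_\emptyset,\chi_S\rangle
    =\langle Hc_\emptyset,\chi_S\rangle=0 .
  \]
  As $n/2>4$, we have $\langle c_\emptyset,\chi_S\rangle=0$ for
  $1\le|S|\le4$. Now $\langle c_S,c_T\rangle=\langle
  c_\emptyset,\chi_{S\triangle T}\rangle$, so the functions $c_S$ with
  $|S|\le2$ are pairwise orthogonal, and hence linearly independent.

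  If $f=\sum_i a_ic_i$ takes only the values $\pm1$ on $C$, then
  \[
    c_\emptyset=f^2=\Big(\sum_i a_i^2\Big)c_\emptyset
      +2\sum_{i<j}a_ia_j\,c_{\{i,j\}} .
  \]
  Comparing coefficients, $\sum_i a_i^2=1$ and $a_ia_j=0$ for $i<j$.
  Thus one coefficient is $\pm1$ and the others vanish.
\end{IEEEproof}

\begin{Thm}\label{thm:extended}
  Every extended $1$-perfect code is reconstructible, up to
  equivalence, from its minimum distance graph.
\end{Thm}

\begin{IEEEproof}
  The number of vertices, $2^{n-1}/n$, determines $n$. The $1$-perfect
  codes of lengths $3$ and $7$ are unique up to
  equivalence~\cite{Z52}, and so are their extensions. Let therefore
  $n\ge16$.

  Find the $\pm1$-valued solutions of $Af=\theta f$. By
  Lemmas~\ref{lem:space} and~\ref{lem:signs} they form the $n$ pairs
  $\{c_i,-c_i\}$. Take one function from each pair, in any order, and
  call these $f_1,\ldots,f_n$. Then
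  \begin{equation}\label{eq:pair}
    f_j=(-1)^{z_j}c_{\pi^{-1}(j)},\qquad j=1,\ldots,n,
  \end{equation}
  for a unique permutation $\pi$ and word $\z$. Label each vertex with
  the word that has a $1$ in coordinate $j$ exactly when $f_j$ is $-1$
  at that vertex. The labeling was obtained from the graph alone, and
  by~(\ref{eq:pair}) the codeword $\x$ receives the label
  $\z+\pi(\x)$. The labels thus form a code equivalent to $C$.
\end{IEEEproof}

\begin{Cor}
  Two extended $1$-perfect codes are weakly isometric if and only if
  they are equivalent.
\end{Cor}

\section{Reconstructing 1-Perfect Codes}\label{sec:perfect}

The passage to $1$-perfect codes is the one used in~\cite{MOPS09}. It
is included, with proofs, for completeness.

\begin{Lem}\label{lem:four}
  Distinct codewords $\x,\y$ of a $1$-perfect code have exactly six
  common neighbors if and only if $d_H(\x,\y)=4$.
\end{Lem}

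\begin{IEEEproof}
  Let $D=\supp(\x+\y)$. The common neighbors correspond to the blocks
  $B$ at $\x$ with $|B\triangle D|=3$, that is, with $|D|=2|B\cap D|$.
  There are none unless $|D|$ is $4$ or $6$. If $|D|=4$, then no block
  lies in $D$, since it would give a codeword at Hamming distance $1$
  from $\y$. The six pairs in $D$ then lie in six different blocks,
  and these are the blocks to be counted. If $|D|=6$, the blocks to be
  counted lie in $D$ and share no pair, so there are at most $15/3=5$
  of them.
\end{IEEEproof}

\begin{Thm}\label{thm:perfect}
  Every $1$-perfect code is reconstructible, up to equivalence, from
  its minimum distance graph.
\end{Thm}

\begin{IEEEproof}
  By uniqueness at lengths $3$ and $7$, we may assume that the length
  is at least $15$. Let $G$ be the given graph, and form $G'$ by also
  joining any two vertices that have exactly six common neighbors in
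  $G$. By Lemma~\ref{lem:four}, the edges of $G'$ are the pairs at
  Hamming distance $3$ or $4$, so $G'$ is the minimum distance graph
  of the extended code. Label its vertices as in the proof of
  Theorem~\ref{thm:extended}. The parity coordinate changes along
  every edge of $G$. No other coordinate does, because each point of a
  Steiner triple system with more than one block is missed by some
  block. So the parity coordinate can be identified in the labels, and
  deleting it leaves a code equivalent to the original one.
\end{IEEEproof}

\begin{Cor}
  Two $1$-perfect codes are weakly isometric if and only if they are
  equivalent.
\end{Cor}

\section{Automorphism Groups}\label{sec:autom}

For a code $C$ with minimum distance graph $G$, restriction to the
codewords is a homomorphism $\Aut(C)\to\Aut(G)$.

\begin{Thm}\label{thm:extautom}
  For an extended $1$-perfect code of length $n\ge16$, the
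  homomorphism $\Aut(C)\to\Aut(G)$ is an isomorphism.
\end{Thm}

\begin{IEEEproof}
  Let $\alpha\in\Aut(G)$. Composition with $\alpha$ permutes the
  $\pm1$-valued solutions of $Af=\theta f$ and commutes with negation.
  The functions $f_j=c_j\circ\alpha$ therefore
  satisfy~(\ref{eq:pair}) for exactly one pair $(\pi,\z)$. For these
  functions, (\ref{eq:pair}) says precisely that
  $\alpha(\x)=\z+\pi(\x)$ for all $\x\in C$.
\end{IEEEproof}

\begin{Thm}
  For a $1$-perfect code of length $n\ge15$, the homomorphism
  $\Aut(C)\to\Aut(G)$ is an isomorphism.
\end{Thm}

\begin{IEEEproof}
  An automorphism $\alpha$ of $G$ is also an automorphism of the graph
  $G'$ in the proof of Theorem~\ref{thm:perfect}. By
  Theorem~\ref{thm:extautom}, it is induced by an automorphism
  $(\pi,\z)$ of the extended code. Since $\alpha$ preserves the edges
  of $G$, the permutation $\pi$ fixes the only coordinate that changes
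  along all of them, which is the parity coordinate. Deleting this
  coordinate gives an element of $\Aut(C)$ that induces $\alpha$. The
  element is unique, because the functions $\pm c_1,\ldots,\pm c_n$
  are distinct by Lemma~\ref{lem:signs}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The proof is constructive and takes time polynomial in the size of the
graph. Gaussian elimination gives the $n$-dimensional eigenspace,
together with $n$ vertices whose values determine a vector in it. It
remains to try the $2^n=2n|C|$ sign patterns on these vertices.

Inequality~(\ref{eq:bound}) applies to any eigenvector of $A$
orthogonal to $c_\emptyset,c_1,\ldots,c_n$, and bounds its eigenvalue
by $\theta-(n-2)/3$. Thus $\theta$ is the second largest eigenvalue of
the graph. The bound $n\ge16$ is needed only for
Lemma~\ref{lem:signs}, which is false for $n=8$. There the graph is
complete multipartite with eight parts of size two, and it has $2^8$
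eigenvectors with entries $\pm1$ for the eigenvalue $\theta=0$.

\end{document}
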